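\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\poly}{\mathrm{poly}}

\title{ME+PS merging with global colour selection\\ and without factorial cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
To merge a matrix element with a parton shower, a colour flow should be drawn according to the squared partial amplitudes. Existing methods that do so need factorially many of them. An algorithm is presented that performs this selection for any Standard Model tree process, including all interference between strong and electroweak diagrams. For $n$ legs and $k$ quark pairs it takes $2^k3^n\,\poly(n)\log(3/\delta)$ operations at every phase space point, and it is exact except with probability $\delta$. For dipole showers with local recoil and a fixed number of legs other than gluons, the number of ordered histories is proved to be only exponential as well. Finally, under the randomised exponential time hypothesis, no subexponential algorithm can select the flow for arbitrary resonance widths.
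\end{abstract}

\section{Introduction}

The simulation of multi-jet events rests on the merging of matrix elements with parton showers \cite{CKKW,L}. Each matrix element event is given a colour flow and a shower history, and these fix its Sudakov weight and the starting conditions of the shower. Sch\"alicke and Krauss \cite{SK} described an implementation of this procedure and extended it to processes in which strong and electroweak amplitudes compete. They regarded a global selection, according to the colour-ordered amplitudes, as the better solution, but pursued a local one, in which pairs of particles are clustered according to their couplings and propagators. Merging has since been extended to truncated showers \cite{HKSS} and to next-to-leading order \cite{NLO}. With leading-colour showers, the choice of a flow and of a history remains part of these schemes.

The global selection is now made by enumeration. Either all partial amplitudes are evaluated \cite{Od}, or those compatible with a sampled $SU(3)$ colour assignment are listed or tried at random \cite{CMMP,HKSS}. Their number is factorial in both cases, although the amplitude itself follows from a colour-dressed recursion in $O(3^n)$ steps \cite{BG,DHM,Comix}. Recent progress on colour sums does not remove this step. Multiplet bases do not provide flows, and Fourier methods on the symmetric group start from all partial amplitudes \cite{FHS}; see \cite{Zhang} for a study of the complexity of colour sums. Events can be generated in a fixed flow \cite{AmpliCol}, but their reweighting to full colour again involves the sum over all flows.

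The number of histories of a given flow is also factorial in conventional showers \cite{LP}. At high multiplicity this has been avoided by a deterministic choice \cite{HPS}, which changes the probabilities, or by sector showers \cite{BP}, which change the shower. Dynamic programming over subsets has been developed for cascades without spectator recoil \cite{Trellis}.

The question is therefore whether the global probabilities can be had without the factorial cost. Three results are proved here.
\begin{enumerate}
\item The flow can be drawn, exactly except with probability $\delta$, with $O(2^kn^3\log(3/\delta))$ calls of the colour-dressed recursion on matrices of polynomial size (Theorem~\ref{th:flow}). For a fixed number $k$ of quark pairs, this is the cost of one amplitude times a polynomial. Nothing is assumed about cuts, masses, widths or cancellations between diagrams.
\item For showers with local recoil and a fixed number of non-gluon legs, there are only $2^{O(n)}$ ordered histories (Theorem~\ref{th:hist}). Both selections together then have single-exponential cost.
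\item If resonances may be arbitrarily narrow, drawing the flow is NP-hard, and it takes exponential time under a standard hypothesis (Theorem~\ref{th:hard}). No refinement of the local rule with polynomial cost can then be correct in general.
\end{enumerate}

The first result uses known tools from other fields. Norms of tensors can be estimated with Gaussian tensor trains \cite{TT}, non-commutative polynomials can be probed with random matrices \cite{BW}, and approximate counting can be turned into sampling \cite{JVV}. The observation made here is that the recursion contracts all partial amplitudes with a suitable tensor train at once, if the train is supplied as the colour wave functions.

The algorithm is described in Sec.~\ref{sec:algo} and illustrated in Sec.~\ref{sec:ex}. The theorems are stated and proved in Sec.~\ref{sec:res}. The required property of the recursion is derived in the appendix. All results are analytic.

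\section{The algorithm}\label{sec:algo}

All $n$ particles are taken as outgoing. There are $k\ge1$ quarks, $k$ antiquarks and $m$ gluons, and the rest are colourless. Flavours, helicities and momenta are fixed, and no propagator is singular. With ${\rm tr}\,T^aT^b=\delta^{ab}$, the tree amplitude has the decomposition \cite{MP}
\begin{equation}\label{eq:dec}
 \mathcal M=\sum_f A_f\prod_{\text{strings of }f}\big(T^{a_{g_1}}\cdots T^{a_{g_l}}\big)_{i_\alpha\bar\jmath_\beta}\,.
\end{equation}
In a flow $f$, each quark $q_\alpha$ starts a string that passes through an ordered list of gluons and ends on an antiquark $\bar q_\beta$. A flow has $L=m+k$ colour lines, and there are $k\,(L-1)!$ flows. The partial amplitude $A_f$ is the coherent sum of all strong and electroweak contributions to $f$. The aim is to draw $f$ with probability
\begin{equation}\label{eq:target}
 \cP(f)=\frac{|A_f|^2}{Z}\,,\qquad Z=\sum_f|A_f|^2>0\,.
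\end{equation}
In a purely gluonic process the trace is cut open at one gluon, which plays the role of both $q_1$ and $\bar q_1$, so that $k=1$ and $m=n-1$. Costs are counted in arithmetic operations and draws of random numbers.

\subsection{Matrix elements with random colour wave functions}

\begin{enumerate}
\item Flows as words:\\
A flow is written by listing its strings in the order of their quarks,
\[
 f=q_1\,g\cdots g\,\bar q_{\beta_1}\;q_2\,g\cdots g\,\bar q_{\beta_2}\;\cdots\;q_k\,g\cdots g\,\bar q_{\beta_k}\,.
\]
A letter in string $\alpha$ at distance $r$ from the quark has the \emph{address} $(\alpha,r)$, with $0\le r\le m+1$. An initial part $h$ of a flow is called a \emph{prefix}. It determines the address $a(h)$ of the next letter. A letter $x$ is \emph{admissible} after $h$ if $hx$ is again a prefix. Let $Z(h)$ be the sum of $|A_f|^2$ over all flows that begin with $h$.

\item Random matrices:\\
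For each address $a$ and each letter $x$ that can stand there, a matrix $\Omega^a_x$ is drawn. Its size is $1\times\chi$ for a quark, $\chi\times\chi$ for a gluon and $\chi\times1$ for an antiquark. All entries are independent, centred, circular complex Gaussians, with variance one over the number of rows. The algorithm uses $\chi=L$. The product of these matrices along the word $f$ is a number $\phi_f$, and
\begin{equation}\label{eq:X}
 X=\sum_fA_f\,\phi_f\,.
\end{equation}

\item Evaluation of the sum:\\
Take a space of dimension $N=k(m+1)\chi$, with one block $\mathbb C^\chi$ for each $(\alpha,r)$ with $r\ge1$. Define rows $U_\alpha$, matrices $G_g$ and columns $V_\beta$ whose only non-zero blocks are
\begin{equation}\label{eq:wf}
 (U_\alpha)_{(\alpha,1)}=\Omega^{(\alpha,0)}_{q_\alpha}\,,\qquad
 (G_g)_{(\alpha,r),(\alpha,r+1)}=\Omega^{(\alpha,r)}_g\,,\qquad
 (V_\beta)_{(\alpha,r)}=\Omega^{(\alpha,r)}_{\bar q_\beta}\,.
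\end{equation}
Each gluon advances $r$ by one, so that
\[
 U_\alpha G_{g_1}\cdots G_{g_l}V_\beta=
 \Omega^{(\alpha,0)}_{q_\alpha}\,\Omega^{(\alpha,1)}_{g_1}\cdots\Omega^{(\alpha,l)}_{g_l}\,\Omega^{(\alpha,l+1)}_{\bar q_\beta}\,.
\]
Hence $X$ is the amplitude \eqref{eq:dec} with the colour wave functions replaced by \eqref{eq:wf}. By Lemma~\ref{lem:rec} in the appendix, one call of the colour-dressed recursion yields it in $O(3^nN^3)$ operations. The individual $A_f$ are never formed.

\item Restriction to a prefix:\\
At each address occupied by $h$, set to zero the matrices of all letters except that of $h$. A flow that does not begin with $h$ then has $\phi_f=0$, because of the first letter at which it differs. The other $\phi_f$ are unchanged. Call the result $X(h)$. An \emph{estimate} $\hat Z(h)$ is the mean of $|X(h)|^2$ over
\[
 R=204\cdot2^kL
\]
independent draws. A single $A_f$ is obtained in one call by taking $h=f$ and replacing the surviving matrices by ones with a single unit entry in the top left corner.
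\end{enumerate}

\subsection{Selection of the colour flow}\label{sec:sel}

Fix $0<\delta<1$, and let $J$ be the smallest odd integer with $J\ge8\ln(3/\delta)$.
\begin{enumerate}
\item Normalisation:\\
Let $Z_0$ be the median of $J$ independent estimates of $Z$.

\item Proposal:\\
Consider $J$ tables of estimates $\hat Z_j(h)$, independent for all $j$ and $h$. An entry is computed only when it is first needed. Choose $j$ uniformly and build a flow letter by letter. Quarks are appended when they are due. At each of the other $L$ steps, an admissible letter $x$ is chosen with probability proportional to $\hat Z_j(hx)$. If the $l$th such step of $f$ appends $x_l$ to $h_l$, table $j$ produces $f$ with probability
\begin{equation}\label{eq:prop}
 \pi_j(f)=\prod_{l=1}^L\frac{\hat Z_j(h_lx_l)}{\sum_x\hat Z_j(h_lx)}\,.
\end{equation}

\item Veto:\\
For the proposed flow, compute $A_f$ and $\bar\pi(f)=J^{-1}\sum_j\pi_j(f)$. Accept it with probability
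\begin{equation}\label{eq:acc}
 \min\Big\{1,\ \frac{|A_f|^2}{6\,Z_0\,\bar\pi(f)}\Big\}\,.
\end{equation}
After a rejection, return to step 2 with fresh tables and the same $Z_0$. After $J$ rejections, return the last proposal.

\item Sampled $SU(3)$ colours:\\
In \cite{CMMP,HKSS}, Eq.~\eqref{eq:target} is restricted to the flows compatible with given colour and anticolour indices. There are $3^{2L}$ assignments and each flow is compatible with $3^L$ of them, so on average $k(L-1)!/3^L$ flows remain. This variant is obtained by tensoring each wave function in \eqref{eq:wf} with the three-dimensional unit vector or matrix unit carrying the given indices. Then $\phi_f$ vanishes for incompatible flows and is unchanged otherwise. All proofs apply to the restricted amplitudes, with $N\to3N$.
\end{enumerate}

\subsection{Shower history and starting conditions}\label{sec:hist}

\begin{enumerate}
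\item Clusterings:\\
A clustering inverts a shower branching and replaces three legs by two. The shower is called \emph{local} if the following conditions hold for some constant $b\in\mathbb N$.
\begin{itemize}
\item[(a)] A triple of legs admits at most $b$ clusterings. The scale $t$ of each is a Lorentz-invariant function of these three legs alone.
\item[(b)] The other legs keep their flavours, their colour connections among each other and, up to a common Lorentz transformation, their momenta.
\item[(c)] Every clustering is ordinary or exceptional. An \emph{ordinary} one acts on a gluon and its two colour neighbours and preserves the number of non-gluon legs. An \emph{exceptional} one, such as $q\bar q\to g$, $q\bar q'\to W$ or $qZ\to q$, lowers this number.
\end{itemize}
Showers built on the Catani--Seymour maps with colour-connected spectators \cite{CS} are local, including their initial-state dipoles. So are final-state antenna showers with recoil inside the antenna.

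\item Selection of a history:\\
A sequence of clusterings $c_1,\dots,c_r$ is \emph{ordered} if $t(c_1)<\dots<t(c_r)$. Its weight is the product of the non-negative branching kernels and of the squared partial amplitude of the remaining core process. Ordered sequences are traversed depth first, and a branch is abandoned as soon as the ordering fails. Each sequence that ends in an allowed core replaces the stored one with probability equal to its share of the weight found so far. This draws a history with the global probabilities of \cite{L,LP}. If no ordered sequence reaches the lowest multiplicity, the states at which ordered clustering stops are used as cores, cf.~\cite{BSS}.

\item Sudakov weight and shower:\\
The coupling weights, trial showers and vetoes of the chosen merging scheme are applied without modification.
\end{enumerate}

\section{Examples}\label{sec:ex}

\subsection{Example I -- $e^+e^-\to q\bar q+{}$gluons}

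For two gluons there are two flows. With the string label suppressed,
\[
 X=\Omega^0_q\big(A_{12}\,\Omega^1_{g_1}\Omega^2_{g_2}+A_{21}\,\Omega^1_{g_2}\Omega^2_{g_1}\big)\Omega^3_{\bar q}\,.
\]
The two terms contain independent matrices at position 1. Their interference averages to zero, and $\E|X|^2=|A_{12}|^2+|A_{21}|^2$. Random $SU(3)$ wave functions, as in \cite{DKP}, would instead give the full colour sum, which has the additional term $-\frac19|A_{12}+A_{21}|^2$.

The mean is correct for any $\chi$, but the variance depends strongly on it. If only one flow of $m$ gluons contributes, $\E|X|^4/Z^2=2(1+1/\chi)^{m+1}$. This equals $2^{m+2}$ for $\chi=1$ and is below $2e$ for $\chi=L$. Lemma~\ref{lem:mom} shows that no set of amplitudes is worse.

\subsection{Example II -- $e^+e^-\to d\bar du\bar u+{}$gluons}

This is the electroweak test case of \cite{SK}. Without gluons the flows are $f_1=(u\bar d)(d\bar u)$ and $f_2=(u\bar u)(d\bar d)$, with
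\[
 A_{f_1}=A_{\rm CC}+A_g\,,\qquad A_{f_2}=A_{\rm NC}-\tfrac13A_g\,.
\]
Here $A_{\rm CC}$ and $A_{\rm NC}$ collect the electroweak diagrams with charged and neutral quark lines, and $A_g$ those with gluon exchange. Equation~\eqref{eq:target} keeps the interference of $W$ pairs with gluon exchange, so the two need not be generated as separate samples. With $m$ gluons there are $2(m+1)!$ flows, while the relative variance of $|X|^2$ stays below $4e$.

\subsection{Example III -- $H\to u\bar ds\bar c+{}$gluons}

For massless quarks and a unit CKM matrix, all tree diagrams contain $H\to W^+W^-$, with the gluons radiated from the two quark lines. Only the $(m+1)!$ flows with strings $u\cdots\bar d$ and $s\cdots\bar c$ contribute. Let $P_1$ and $P_2$ be the momenta of these strings, and let all gluons have positive helicity. Up to a phase and a constant factor per gluon, the left-handed current that produces a string of momentum $P$ is \cite{BG,MP}
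\[
 \frac{\langle q|\gamma^\mu\slashed P|q\rangle}{\langle q\,g_1\rangle\langle g_1g_2\rangle\cdots\langle g_l\,\bar q\rangle}\,.
\]
It is conserved. Contracting two such currents with the Fierz identity gives
\begin{equation}\label{eq:HWW}
 |A_f|^2=C\,\frac{|\langle u|\slashed P_1\slashed P_2|s\rangle|^2}
 {|D(P_1)|^2\,|D(P_2)|^2\,\prod_{(ij)}2p_i\cdot p_j}\,,\qquad
 D(P)=P^2-M_W^2+iM_W\Gamma_W\,.
\end{equation}
The product runs over the $m+2$ colour lines, and $C\propto p_u\cdot p_s$ does not depend on $f$.

One gluon suffices to show the limitation of the local rule of \cite{SK}. Take $(p_u+p_{\bar d}+p_g)^2=M_W^2$, with no other combination on resonance, and put the gluon at a small fixed angle to the $s$ quark. The pair $sg$ then has the largest propagator weight, so the local rule attaches the gluon to the $s\bar c$ string. By Eq.~\eqref{eq:HWW}, the probability of that flow vanishes like $\Gamma_W^2$ for $\Gamma_W\to0$. The resonance lies in a three-particle invariant, which no pair weight sees.

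\section{Results}\label{sec:res}

\subsection{Results for the estimator}

The following lemma adapts the moment bounds for Gaussian tensor trains \cite{TT} to several strings of variable length.

\begin{lemma}\label{lem:mom}
For arbitrary complex numbers $A_f$,
\[
 \E|X|^2=Z\,,\qquad \E|X|^4\le2^k\,(1+1/\chi)^L\,Z^2\,.
\]
\end{lemma}

\begin{proof}
Let $\Omega$ be a complex Gaussian matrix with $\rho$ rows and variance $1/\rho$, and let $Y$ be a fixed matrix. By unitary invariance, the squared Frobenius norm $\|\Omega Y\|^2$ is distributed as $\sum_i\lambda_i\xi_i$. Here the $\lambda_i\ge0$ are the eigenvalues of $YY^\dagger$, and the $\xi_i$ are independent, with mean $1$ and variance $1/\rho$. Thus
\begin{equation}\label{eq:gauss}
 \E\|\Omega Y\|^2=\|Y\|^2\,,\qquad {\rm Var}\,\|\Omega Y\|^2\le\|Y\|^4/\rho\,.
\end{equation}

Define vectors $y(h)$ by $y(f)=A_f$ for complete flows, and otherwise by
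\[
 y(h)=\sum_{x\ \rm admissible}\Omega^{a(h)}_x\,y(hx)\,.
\]
Then $X=y(\emptyset)$. Order the addresses lexicographically, add a last element $\infty$, and put $a(f)=\infty$ for complete flows. Addresses increase along a word, so $y(h)$ depends only on matrices with address at least $a(h)$.

Let $\theta(h)$ be the product of $(1+1/\rho)^{1/2}$ over the letters of $h$, with $\rho=1$ for quarks and $\rho=\chi$ otherwise. Let $\mathcal F_a$ be the set of prefixes with $a(h)\ge a$ whose letters all have addresses below $a$, and put
\[
 M_a=\sum_{h\in\mathcal F_a}\theta(h)\,\|y(h)\|^2\,.
\]
The set $\mathcal F_{(1,0)}$ contains only the empty prefix, and $\mathcal F_\infty$ consists of all flows. Hence
\[
 M_{(1,0)}=|X|^2\,,\qquad M_\infty^2=2^k(1+1/\chi)^LZ^2\,.
\]

Let $a'$ be the successor of $a$, and condition on all matrices with address at least $a'$. The set $\mathcal F_{a'}$ arises from $\mathcal F_a$ by replacing each $h$ with $a(h)=a$ by its extensions $hx$. Let $M'\ge0$ be the contribution of the unaffected prefixes. Place the matrices $\Omega^a_x$ side by side to form one Gaussian matrix $\Omega$ with $\rho$ rows. Let $Y$ have one column for each $h$ with $a(h)=a$, obtained by stacking the vectors $\theta(h)^{1/2}y(hx)$, with zeros for inadmissible $x$. Both $M'$ and $Y$ are fixed by the conditioning, and
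\[
 M_a=M'+\|\Omega Y\|^2\,,\qquad M_{a'}=M'+(1+1/\rho)^{1/2}\,\|Y\|^2\,.
\]
By \eqref{eq:gauss}, the conditional mean of $M_a^2$ is at most
\[
 (M'+\|Y\|^2)^2+\|Y\|^4/\rho\le M_{a'}^2\,.
\]
So $\E M_a^2\le\E M_{a'}^2$, and iteration gives the bound on the fourth moment. The same steps with $\theta\equiv1$ give $\E M_a=\E M_{a'}$, and hence $\E|X|^2=Z$.
\end{proof}

The lemma applies equally to $X(h)$. Since $(1+1/L)^L<e$ and $204>75e$,
\begin{equation}\label{eq:var}
 \E\hat Z(h)=Z(h)\,,\qquad {\rm Var}\,\hat Z(h)\le v\,Z(h)^2\,,\qquad v=\frac1{75L}\,.
\end{equation}
If $Z(h)=0$, the estimate vanishes identically. Otherwise $X(h)$ is a non-zero polynomial in Gaussian variables, and the estimate is positive almost surely. The proposal of Sec.~\ref{sec:sel} is therefore well defined.

As a by-product, a median of means gives $Z$ to relative accuracy $\epsilon$, with probability $1-\delta$, from $O(2^k\epsilon^{-2}\log(3/\delta))$ calls. This is the leading-colour sum by which events are divided in reweighting approaches such as \cite{AmpliCol}.

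\subsection{Results for the colour flow}

\begin{theorem}\label{th:flow}
For every Standard Model tree process and every non-singular phase space point with $Z>0$, the algorithm of Sec.~\ref{sec:sel} returns each flow $f$ with probability at least $(1-\delta)\,\cP(f)$. On average it makes $O(2^kL^3\log(3/\delta))$ calls of the recursion, each costing $O(3^nN^3)$ operations with $N=k(m+1)L$.
\end{theorem}

The output is thus a mixture of the exact law, with weight $1-\delta$, and a remainder. Since $k\le n/2$, the cost never exceeds $4.25^n\,\poly(n)\log(3/\delta)$.

\begin{proof}
Put $\gamma=e^{-J/8}\le\delta/3$. By Hoeffding's inequality, if $J$ independent events each have probability at least $3/4$, then more than half of them occur, except with probability at most $\gamma$.

\emph{Normalisation.} By \eqref{eq:var} and Chebyshev's inequality, an estimate differs from $Z$ by more than $Z/4$ with probability at most $16v<1/4$. Except with probability $\gamma$, therefore, $|Z_0-Z|\le Z/4$, that is,
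\begin{equation}\label{eq:c}
 c=\frac Z{6Z_0}\in\Big[\frac2{15},\frac29\Big]\,.
\end{equation}

\emph{Proposal.} Fix $f$ with $A_f\ne0$. The product of the ratios $Z(h_lx_l)/Z(h_l)$ telescopes to $\cP(f)$. Hence
\[
 \frac{\pi_j(f)}{\cP(f)}=\frac{\mathcal N}{\mathcal D}\,,\qquad
 \mathcal N=\prod_{l=1}^L\frac{\hat Z_j(h_lx_l)}{Z(h_lx_l)}\,,\qquad
 \mathcal D=\prod_{l=1}^L\frac{\sum_x\hat Z_j(h_lx)}{Z(h_l)}\,.
\]
Within each product the factors are independent, with mean $1$ and variance at most $v$. So $\mathcal N$ and $\mathcal D$ have mean $1$ and variance at most $(1+v)^L-1<1/72$. Each differs from $1$ by more than $1/3$ with probability at most $1/8$. Thus $\pi_j(f)\ge\cP(f)/2$ with probability at least $3/4$. The tables are independent, and so
\begin{equation}\label{eq:cover}
 \Pr\big[\bar\pi(f)\ge\cP(f)/4\big]\ge1-\gamma\,.
\end{equation}

\emph{Veto.} Condition on a value of $Z_0$ that satisfies \eqref{eq:c}. One trial proposes and accepts $f$ with probability $\sigma(f)=\E\min\{\bar\pi(f),c\,\cP(f)\}$. Since $c<1/4$, Eq.~\eqref{eq:cover} gives
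\[
 (1-\gamma)\,c\,\cP(f)\le\sigma(f)\le c\,\cP(f)\,.
\]
In particular, a trial is rejected with probability at least $1-c$. The probability of accepting $f$ within $J$ trials is therefore at least
\[
 \sigma(f)\sum_{i=0}^{J-1}(1-c)^i\ge(1-\gamma)\big[1-(1-c)^J\big]\cP(f)\ge(1-\gamma)^2\,\cP(f)\,,
\]
where $c>1/8$ was used. Removing the condition on $Z_0$ leaves at least $(1-\gamma)^3\cP(f)\ge(1-\delta)\cP(f)$.

\emph{Cost.} The mean number of trials is at most $15/[2(1-\gamma)]+J\gamma<15$. A trial needs at most $L^2$ entries of each table and one partial amplitude, that is, at most $JL^2R+1$ calls. The normalisation needs $JR$ calls.
\end{proof}

\subsection{Results for the shower history}

A string with $m$ gluons can be reduced to its end points in up to $b^mm!$ ways. Recoil changes the scales at every step, so ordering does not single out one of them. It does, however, remove the factorial.

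\begin{theorem}\label{th:hist}
For a local shower, a state with a given flow, $n$ legs and $m$ gluons has at most
\[
 (7eb)^n\,(1+bn^4)^{n-m}
\]
ordered sequences of clusterings, complete or incomplete.
\end{theorem}

\begin{proof}
Call an ordinary clustering of the current state a \emph{candidate}. By (a) and (b), a candidate persists with the same scale as long as none of its three legs takes part in a clustering. Initially there are at most $bn$ candidates. Each step creates two legs, and a leg belongs to at most three triples made of a gluon and its neighbours. So each step creates at most $6b$ candidates, and at most $7bn$ ever exist along one sequence.

Encode an ordered sequence $c_1,\dots,c_r$ by a list and a binary string. The list holds the exceptional clusterings with their step numbers. By (c) it has at most $n-m$ entries, each with at most $bn^4$ possible values. There are at most $(1+bn^4)^{n-m}$ such lists.

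The string is written at the ordinary steps. At step $i$, go through the unmarked candidates in order of increasing scale, with ties broken by a fixed rule. Mark each candidate met before $c_i$ and write $0$ for it. Then write $1$ for $c_i$. This is possible because $c_i$ is unmarked: a candidate marked at an earlier step $i'$ has a scale of at most $t(c_{i'})<t(c_i)$.

Each candidate produces at most one symbol. After padding with zeros, the string has length $7bn$ and at most $n$ ones. The number of such strings is
\[
 \sum_{i\le n}\binom{7bn}{i}\le(7eb)^n\,.
\]
Replaying the procedure recovers the sequence from the list and the string, so the encoding is injective.
\end{proof}

The search of Sec.~\ref{sec:hist} visits only ordered sequences. For each it tests $O(bn^3)$ clusterings and evaluates at most one core amplitude. Together with Theorem~\ref{th:flow}, flow and history are thus selected in $2^{O(n)}\log(3/\delta)$ operations for fixed $n-m$. The same holds for sector showers, whose history step is then polynomial \cite{BP}.

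By Theorem~\ref{th:flow}, the procedure can be coupled to exhaustive enumeration in such a way that both give the same flow, history and showered event with probability at least $1-\delta$. Consider an observable to which each event contributes between $0$ and $w_{\max}$, merging weight included. The two predictions then differ by at most $\delta\,w_{\max}\,\sigma_{\rm ME}$, where $\sigma_{\rm ME}$ is the cross section of the input sample.

\subsection{Results on the minimal cost}

Running times are now counted in bit operations. The randomised exponential time hypothesis states that no bounded-error randomised algorithm decides 3-SAT with $\nu$ variables in time $2^{o(\nu)}$. In the problem \textsc{Subset Sum}, positive integers $z_1,\dots,z_m$ and $\tau$ are given, and a set $S$ with $z(S)=\sum_{i\in S}z_i=\tau$ is sought. It is NP-complete, and the standard reduction from 3-SAT uses two integers per variable and two per clause \cite{CLRS}. By the sparsification lemma \cite{IPZ}, the hypothesis therefore excludes a running time of $2^{o(m)}$ times a polynomial in the input length.

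\begin{theorem}\label{th:hard}
Consider Example III with a fixed rational ratio $\mu=M_H^2/M_W^2\in[2,3]$. Let the momenta, $M_W^2$ and $M_W\Gamma_W>0$ be rational inputs of total length $I$. Suppose that a randomised algorithm draws flows within total variation distance $1/2$ of $\cP$. If it runs in time $\poly(I)$, then ${\rm NP}={\rm RP}$. If it runs in time $2^{o(m)}\poly(I)$, the randomised exponential time hypothesis fails. This remains true if the events are restricted by the cut $2p_i\cdot p_j\ge c_0M_H^2/m^4$ on all pairs, for a suitable constant $c_0>0$.
\end{theorem}

\begin{proof}
Take an instance of \textsc{Subset Sum} with $m\ge2$ and $\tau\le\bar z=\sum_iz_i$. The event will be arranged such that the $W^+$ is on shell only if the gluons on its string form a solution. Let $B$ be a sufficiently large integer constant. All terms $O(1/B)$ below are uniform in the instance. Put
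\[
 \Lambda=Bm^3\,,\qquad \zeta=\frac1{2\Lambda^2}\,,\qquad \varepsilon=\frac{\zeta^4}{\bar z^2\,(Bm)^{2(m+2)}}\,.
\]

\emph{Reference momenta.} Define
\[
 \ell_i=\Lambda^{-1}(m^2+i^2,\ m^2-i^2,\ 2mi,\ 0)\,,\qquad P_0=(1+\zeta,\ \zeta^2,\ \zeta^3,\ 0)\,.
\]
The $\ell_i$ are light-like. Every sum $\ell_S=\sum_{i\in S}\ell_i$ lies in the set $\mathcal K$ of vectors $\kappa=(\kappa_t,\kappa_x,\kappa_y,0)$ with components in $\Lambda^{-1}\{0,1,\dots,2m^3\}$. This set has polynomial size. On it, consider
\[
 F(\kappa)=(P_0+\kappa)^2=P_0^2+(2\kappa_t+\kappa\cdot\kappa)+2\zeta\,(\kappa_t-\zeta\kappa_x-\zeta^2\kappa_y)\,.
\]
Between two different elements of $\mathcal K$, the second term changes by a multiple of $\Lambda^{-2}=2\zeta$. The change of the third term is dominated by the first component that differs, and its modulus lies between $\zeta^3/\Lambda$ and $\zeta$. Hence
\begin{equation}\label{eq:gap}
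 |F(\kappa)-F(\kappa')|\ge\zeta^4\qquad\text{for }\kappa\ne\kappa'\,.
\end{equation}

\emph{The events.} One event is built for each $\kappa\in\mathcal K$. The gluons have the light-like momenta
\[
 p_i=\ell_i+\varepsilon w_i\,,\qquad w_i=\frac{z_i\,\ell_i}{2(P_0+\kappa)\cdot\ell_i}\,,
\]
where $w_i$ has positive energy of at most $z_i$. The remaining parameters are
\begin{gather*}
 p_{\bar d}=\frac{P_0^2}{2(1+\zeta)}(1,0,0,-1)\,,\quad p_u=P_0-p_{\bar d}\,,\quad
 p_{\bar c}=\tfrac14(1,0,-1,0)\,,\quad p_s=E_s(1,-1,0,0)\,,\\
 M_W^2=F(\kappa)+\varepsilon\tau=1+O(1/B)\,,\qquad M_W\Gamma_W=\varepsilon^2\bar z^2\,.
\end{gather*}
The condition that the total invariant mass squared be $\mu M_W^2$ is linear in $E_s$ and gives $E_s=(2\mu-3)/5+O(1/B)$. All inputs are rational and have length polynomial in $m$ and $\log\bar z$.

For two gluons, $1-\cos\vartheta_{ij}=2m^2(i-j)^2/[(m^2+i^2)(m^2+j^2)]$. For pairs containing a quark or antiquark, $1-\cos\vartheta_{ij}\ge1-O(1/B)$. Thus $1/(2m^2)\le1-\cos\vartheta_{ij}\le2$ for all pairs. All energies are at least $1/(Bm)$, so $2p_i\cdot p_j\ge1/(B^2m^4)$, and the cut is passed.

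\emph{The resonance.} Let $S$ be the set of gluons on the string $u\cdots\bar d$. Then $P_1=P_0+\ell_S+\varepsilon w_S$, with $w_S=\sum_{i\in S}w_i$ and $0\le w_S^2\le\bar z^2$. If $\ell_S=\kappa$, then
\[
 P_1^2-M_W^2=\varepsilon\,\big(z(S)-\tau\big)+\varepsilon^2w_S^2\,.
\]
If $\ell_S\ne\kappa$, Eq.~\eqref{eq:gap} gives $|P_1^2-M_W^2|\ge\zeta^4-6\varepsilon\bar z\ge\varepsilon/2$. Call a flow \emph{good} if $\ell_S=\kappa$ and $z(S)=\tau$. It follows that
\[
 |D(P_1)|^2\le2\varepsilon^4\bar z^4\ \text{ for good flows}\,,\qquad
 |D(P_1)|^2\ge\varepsilon^2/4\ \text{ for all others}\,.
\]

\emph{The other factors.} The gluons carry a total energy $O(1/B)$. The numerator of \eqref{eq:HWW} is therefore $E_s/8+O(1/B)$, and $P_2^2=E_s/2+O(1/B)$ stays away from $M_W^2$. Together, the numerator and $|D(P_2)|^{-2}$ vary between flows by at most an absolute factor $C_1$. In the product over colour lines the energies are the same for all flows, and the angular factors vary by at most $(4m^2)^{m+2}$. If a good flow exists, all flows that are not good have a total probability of at most
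\[
 (m+1)!\;C_1\,(4m^2)^{m+2}\cdot8\varepsilon^2\bar z^4\le8C_1\,(2/B)^{4(m+2)}\le\tfrac14\,.
\]

\emph{The reduction.} Run the supposed algorithm for every $\kappa\in\mathcal K$, and test each returned $S$ for $z(S)=\tau$. If a solution $S^*$ exists, the run with $\kappa=\ell_{S^*}$ finds a solution with probability at least $3/4-1/2=1/4$. If none exists, none is reported. A constant number of repetitions solves \textsc{Subset Sum} with one-sided error, and both claims follow.
\end{proof}

\section{Summary and Conclusion}

The global colour selection favoured in \cite{SK} does not require an enumeration of partial amplitudes. Running the colour-dressed recursion on random block matrices gives estimates of bounded relative variance for fixed $k$, and a veto step turns them into a sampler with an arbitrarily small failure probability. This applies to all Standard Model tree processes and does not depend on the shower. For local showers and a fixed number of non-gluon legs, the ordered histories can also be drawn at single-exponential cost. Under the randomised exponential time hypothesis, exponential growth cannot be avoided by a method that covers arbitrary widths.

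These are statements about scaling. The polynomial factors and constants are large, the algorithm has not been implemented, and no gain in speed is claimed at the multiplicities used today. The history bound does not cover global recoil or sums over unordered histories. The lower bound uses exponentially small widths and does not exclude faster methods at the physical width. Whether the factor $2^k$ can be removed is left open.

\appendix
\section{The recursion with arbitrary colour wave functions}

\begin{lemma}\label{lem:rec}
For arbitrary rows $U_\alpha$, matrices $G_g$ and columns $V_\beta$ of dimension $N$, the sum
\[
 \sum_fA_f\prod_{\text{strings of }f}U_\alpha G_{g_1}\cdots G_{g_l}V_\beta
\]
can be evaluated in $O(3^nN^3)$ operations.
\end{lemma}

\begin{proof}
All four-point vertices of the Standard Model can be split into three-point vertices with non-propagating auxiliary fields \cite{DHM,Comix}. Root the recursion at a quark. For each subset of the other legs there is a bounded number of currents. Each is a sum, over the splittings of the subset into two parts, of bilinear expressions in smaller currents, with the usual propagators and Fermi signs. There are $O(3^n)$ splittings in total.

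In colour space a current is a number, a row $\bar\psi$, a column $\psi$, or an octet, written as the matrix $\mathcal J=\mathcal J^aT^a$. Apart from multiplication by numbers, the vertices perform only the operations
\[
 \bar\psi\mathcal J\,,\qquad \mathcal J\psi\,,\qquad \bar\psi\psi\,,\qquad [\mathcal J_1,\mathcal J_2]\,,\qquad
 (\bar\psi T^a\psi)\,T^a=\psi\bar\psi-\tfrac13(\bar\psi\psi)\,\mathbf 1\,.
\]
The last step contracts a column with the row of the root quark. Expanding all products, using only associativity and distributivity, gives a sum of products of strings. This expansion is Eq.~\eqref{eq:dec}, and its coefficients are the partial amplitudes.

No trace is taken in these operations. The expansion is therefore the same for matrices of any size, traceless or not, provided the last operation is defined by its right-hand side with the number $\frac13$ kept fixed. Each operation costs $O(N^3)$. For a purely gluonic process, the recursion is rooted at the distinguished gluon and ends with $U_1\mathcal JV_1$.
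\end{proof}

Replacing $\frac13$ by $0$ gives the partial amplitudes without $U(1)$ gluon exchange. Theorem~\ref{th:flow} holds for this convention as well.

\end{document}
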